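\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\br}{\underline{r}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}

\title[On tame and wild cubics]{On tame and wild cubics: a short proof of a theorem of Buczy\'nska and Buczy\'nski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the border rank and the smoothable rank of a cubic form.
Buczy\'nska and Buczy\'nski showed that the two agree in at most four variables,
and found a cubic in five variables of border rank $5$, smoothable rank $6$ and rank $9$.
In this note we give a short, self-contained proof of all these statements.
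The main observation is that a cubic obtained from five points which become collinear in the limit
is annihilated by the product of the ideals of two lines.
In four variables, an inspection of monomials shows that such a cubic has border rank at most $4$.
\end{abstract}

\maketitle

\section{Introduction}

The base field $k$ is algebraically closed, and its characteristic is $0$.

Let $V$ be a finite dimensional vector space and let $v_3\colon \PP V\to\PP(S^3V)$ be the Veronese embedding.
Four ranks are attached to a non-zero cubic $f\in S^3V$.
The \emph{rank} $r(f)$ is the least $r$ such that $f$ is a sum of $r$ cubes of linear forms.
The \emph{border rank} $\br(f)$ is the least $r$ such that $f$ is in the closure of the set of such sums.
The \emph{cactus rank} $cr(f)$ is the least length of a finite scheme $R\subset \PP V$ with $[f]$ in the linear span of $v_3(R)$.
If we require $R$ to be a flat limit of reduced subschemes of $\PP V$, we obtain the \emph{smoothable rank} $sr(f)$.
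Following \cite{BB15}, we call $f$ \emph{tame} if $sr(f)=\br(f)$, and \emph{wild} if $sr(f)>\br(f)$.

Our purpose is to give an elementary proof of the main theorem of \cite{BB15}.

\begin{thm}[Buczy\'nska, Buczy\'nski]\label{thm_main}
\leavevmode
\begin{itemize}
\item For $\dim V\le 4$, every cubic in $S^3V$ is tame.
\item For $\dim V\ge 5$, there are wild cubics in $S^3V$.
Namely, if $x_0,x_1,y_0,y_1,y_2\in V$ are linearly independent, then
\begin{equation}\label{equ_wild}
   f=x_0^2y_0-(x_0+x_1)^2y_1+x_1^2y_2
\end{equation}
has $\br(f)=5$, $cr(f)=sr(f)=6$ and $r(f)=9$.
\end{itemize}
\end{thm}

The hardest part is the first one.
As in \cite{BB15}, it reduces to the study of five points whose limit lies on a line.
The original proof uses the theorems of Macaulay and Gotzmann on Hilbert functions,
a bound on the degrees of generators of the annihilator of $f$,
normal forms due to Casnati and Notari \cite{CN11},
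and the classification of plane cubics by border rank.\footnote{The last step of that proof,
in the arXiv version, asserts that singular plane cubics have border rank at most $3$.
This needs a correction, since a nodal cubic has border rank $4$, see \cite[Table~1]{LT10}.
The step has no counterpart here.}
We need none of these.
A dimension count produces a second line, and the product of the ideals of the two lines annihilates $f$.
This is a condition on the monomials of $f$, and it gives $\br(f)\le4$ directly, see Section~\ref{sect_tame}.
As far as we know, this argument is new.
Collinear limits have also been studied by means of border apolarity \cite{BB21} and multigraded Hilbert schemes,
with applications to wild forms, see \cite{Man20}, \cite{JM22}.

For the second part we shorten or specialise known arguments.
The upper bounds on the ranks come from the constructions in \cite{BB15}.
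There, the inequality $cr(f)\ge6$ is obtained by computing the saturation of an ideal with ten generators.
Huang, Micha{\l}ek and Ventura \cite[Section~3]{HMV20} deduce it instead from the vanishing of the Hessian.
We keep the dimension count of both proofs and the non-zero-divisor of the second, and dispense with the rest.
The inequality $r(f)\ge9$ is proved in \cite{BB15} using families of reducible quadrics in a radical ideal;
a more general bound is reported in \cite[Appendix~J.4]{GMLD26}.
We observe that it is an instance of the classical substitution method for tensors
(see \cite{AFT11}, \cite[Section~3]{LM17}),
applied to each of the three factors in turn as in \cite{Shi19}, and we include the short proof.

None of the results quoted above is used below.
Apart from basic algebraic geometry, we rely only on the existence and projectivity of the Hilbert scheme of points.

\section{Finite schemes and their limits}\label{sect_general}

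This section contains standard material, compare \cite[Prop.~11]{BGI11} and \cite[Prop.~2.5]{BB14}.

\subsection{Spans and derivatives}

The ring $\Sym V^*$ acts on $\Sym V$ by differentiation, denoted by $\hook$.
This gives a perfect pairing between $S^dV^*$ and $S^dV$.
If $L$ is a cubic or a space of cubics, then $\partial L\subset S^2V$ denotes the span of all its first derivatives.
For a finite scheme $R\subset\PP V$ with saturated ideal $I(R)$, put
\[
   \langle R\rangle_d:=I(R)_d^{\perp}\subset S^dV .
\]
This is the affine cone over the span of the $d$-th Veronese image of $R$, and its dimension is at most the length of $R$.
Since $I(R)$ is an ideal,
\begin{equation}\label{equ_apolarity}
   f\in\langle R\rangle_3
   \quad\Longrightarrow\quad
   I(R)\hook f=0 \ \text{ and }\ \partial f\subset\langle R\rangle_2 .
\end{equation}

\begin{lemma}\label{lem_line}
Suppose $R$ has length $r\le5$ and $\dim\langle R\rangle_3<r$.
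Then $r=5$ and $\langle R\rangle_3=S^3U$ for a two-dimensional subspace $U\subset V$.
\end{lemma}

\begin{proof}
Choose an affine chart containing $R$, and let $A_d\subset H^0(\cO_R)$ be the image of the polynomials of degree at most $d$.
Then $\dim A_d=\dim\langle R\rangle_d$.
Since $A_{d+1}=A_1A_d$, the chain $A_0\subset A_1\subset\dotsb$ increases strictly until it reaches $H^0(\cO_R)$.
Hence
\[
   1=\dim A_0<\dim A_1<\dim A_2<\dim A_3<r\le5 .
\]
So $r=5$, the space $U=\langle R\rangle_1$ has dimension $2$,
and the inclusion $\langle R\rangle_3\subset S^3U$ is an equality, as both sides have dimension $4$.
\end{proof}

\subsection{Limits}

Let $r\le\dim S^3V$, so that the cubes of $r$ general linear forms are linearly independent.
Let
\[
   \Gamma_r\subset\Hilb_r(\PP V)\times\Gr(r,S^3V)
\]
be the closure of the set of pairs
$\bigl(\{[\ell_1],\dots,[\ell_r]\},\langle\ell_1^3,\dots,\ell_r^3\rangle\bigr)$ with independent $\ell_i^3$.
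Because $\Gamma_r$ is projective, the schemes $R$ which occur in pairs $(R,L)\in\Gamma_r$
are exactly the smoothable schemes of length $r$.
For the same reason, the union of the spaces $L$ is exactly the set of cubics of border rank at most $r$.
Every $(R,L)\in\Gamma_r$ satisfies
\begin{equation}\label{equ_limit}
   \langle R\rangle_3\subset L \qquad\text{and}\qquad \dim\partial L\le r .
\end{equation}
Indeed, both conditions hold for the pairs we started with.
They are closed, since they say that the map of vector bundles $L^\perp\to H^0(\cO_R(3))$ vanishes,
and that $V^*\otimes L\to S^2V$ has rank at most $r$.
In particular,
\begin{equation}\label{equ_compare}
   \dim\partial f\le\br(f)\le sr(f).
\end{equation}

\subsection{Upper bounds for border rank}\label{sect_upper}

Border rank is subadditive.
Every binary cubic has border rank at most $2$, since a general one has three distinct roots and so is equivalent to $x^3+y^3$.
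This applies in particular to $y^2z$, for any $y,z\in V$.

We also need Sylvester's bound: $\br(f)\le5$ whenever $\dim V\le4$.
Passing to a quotient of $V$ preserves sums of cubes, so we may suppose that $V$ has a basis $x_1,\dots,x_4$.
Put $s=x_1+\dots+x_4$.
The differential of $(\ell_1,\dots,\ell_5)\mapsto\sum\ell_i^3$ at $(x_1,\dots,x_4,s)$ has image $\sum x_i^2V+s^2V$.
The quotient $S^3V/\sum x_i^2V$ has the basis $m_i=x_1x_2x_3x_4/x_i$,
and the four elements $x_is^2\equiv2\sum_{j\ne i}m_j$ span it.
So the differential is surjective and the map is dominant, as required.

\section{Tame cases}\label{sect_tame}

\subsection{Two lines}

The following lemma describes the cubics annihilated by the product of the ideals of two lines $\PP U$ and $\PP W$.
The lines are allowed to meet or to coincide.

\begin{lemma}\label{lem_two_lines}
Let $\dim V\le4$, and let $U,W\subset V$ be two-dimensional subspaces.
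If $f\in S^3V$ satisfies $(U^\perp\cdot W^\perp)\hook f=0$, then $\br(f)\le4$.
\end{lemma}

\begin{proof}
Choose a basis of $V$ containing bases of $U$ and of $W$.
By assumption, no monomial of $f$ can be written as $abc$ with $a\notin U$ and $b\notin W$.
So if a monomial of $f$ has a factor outside $U$ and a factor outside $W$,
then these are the same one of its three factors, and the other two lie in $U\cap W$.
That is,
\begin{equation}\label{equ_shape}
   f\in S^3U+S^3W+V\cdot S^2(U\cap W).
\end{equation}
The condition $\br\le4$ is closed, so we may assume that $f$ is a general element of this vector space.
In each of the three cases below, $f$ is then a sum of two binary cubics, which proves the lemma.
\begin{itemize}
\item If $U\cap W=0$, this is \eqref{equ_shape}.
\item If $U\cap W=\langle y\rangle$, complete the cube:
a general element of $S^3U$ or of $S^3W$ is a cube modulo $y^2$.
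Thus $f=(u^3+w^3)+y^2z$ for some $u,w,z\in V$.
\item If $U=W$, then $f\in S^3U+q_1V+q_2V$ for two general quadrics $q_1,q_2\in S^2U$, because $\dim V/U\le2$.
A general line in $\PP(S^2U)$ meets the conic of squares in two points,
so $\langle q_1,q_2\rangle=\langle x^2,y^2\rangle$ for a basis $x,y$ of $U$.
Since $S^3U=x^2U+y^2U$, we get $f=x^2w+y^2z$ for some $w,z\in V$.\qedhere
\end{itemize}
\end{proof}

\subsection{Cubics in at most four variables}\label{sect_four}

We prove the first part of Theorem~\ref{thm_main}.
Let $\dim V\le4$ and $r=\br(f)$, so that $r\le5$ by Section~\ref{sect_upper}.
Choose $(R,L)\in\Gamma_r$ with $f\in L$.
If $\langle R\rangle_3=L$, then $sr(f)\le r$, and $f$ is tame by \eqref{equ_compare}.

Otherwise, \eqref{equ_limit} and Lemma~\ref{lem_line} give $r=5$ and $S^3U\subset L$, where $\dim U=2$.
The space $\partial L$ has dimension at most $5$ and contains the three-dimensional space $S^2U$.
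Therefore the linear map
\[
   V^*\longrightarrow\partial L/S^2U,\qquad \alpha\longmapsto\alpha\hook f,
\]
has rank at most $2$, and its kernel contains $W^\perp$ for some two-dimensional $W\subset V$.
Thus $W^\perp\hook f\subset S^2U$, and so $(U^\perp\cdot W^\perp)\hook f=0$.
Lemma~\ref{lem_two_lines} gives $\br(f)\le4$, contrary to $r=5$.
\qed

\section{Wild cases}\label{sect_wild}

Now let $\dim V\ge5$ and let $f$ be the cubic \eqref{equ_wild}.
Put $U=\langle x_0,x_1\rangle$ and
\[
   (u_0,u_1,u_2)=(x_0,\,x_0+x_1,\,x_1),\qquad (z_0,z_1,z_2)=(y_0,\,-y_1,\,y_2).
\]
Then $f=\sum u_i^2z_i$, and the squares $u_i^2$ form a basis of $S^2U$.

\subsection{Border rank}

The derivatives of $f$ with respect to the $z_i$ span $S^2U$.
Those with respect to $x_0$ and $x_1$ are $2(u_0z_0+u_1z_1)$ and $2(u_1z_1+u_2z_2)$, which are independent modulo $S^2U$.
Hence
\begin{equation}\label{equ_derivatives}
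   S^2U\subset\partial f\qquad\text{and}\qquad\dim\partial f=5,
\end{equation}
and $\br(f)\ge5$ by \eqref{equ_compare}.
Conversely, $\sum u_i^3$ is a binary cubic and
\[
   f=\lim_{t\to0}\frac1{3t}\Bigl(\sum(u_i+tz_i)^3-\sum u_i^3\Bigr),
\]
so $\br(f)\le3+2$.

\subsection{Cactus rank and smoothable rank}

As $t\to0$, the pair $\{[u_i],[u_i+tz_i]\}$ tends to a scheme of length $2$ whose span in degree $3$ is $\langle u_i^3,u_i^2z_i\rangle$.
These three schemes are disjoint, so $cr(f)\le sr(f)\le6$.

Suppose that $f\in\langle R\rangle_3$ for a scheme $R$ of length at most $5$.
By \eqref{equ_apolarity} and \eqref{equ_derivatives}, we have $\partial f=\langle R\rangle_2$.
Choose $\lambda\in V^*$ vanishing at no point of $R$, and a non-zero $u\in U$ with $\lambda(u)=0$.
By \eqref{equ_derivatives}, there is $\beta\in V^*$ with $\beta\hook f=u^2$.
Then $\lambda\beta\hook f=0$, so $\lambda\beta\in(\partial f)^\perp=I(R)_2$.
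As $\lambda$ is invertible on $R$, this gives $\beta\in I(R)$.
Now \eqref{equ_apolarity} says that $u^2=\beta\hook f=0$, which is false.
Therefore $cr(f)=sr(f)=6$.

\subsection{Rank}

The identity $6u^2z=(u+z)^3-(u-z)^3-2z^3$ shows that $r(f)\le9$.
For the opposite inequality we may project $V$ onto the span of the five variables, and so assume $\dim V=5$.
Viewed as a tensor, $3f=T_1+T_2+T_3$, where
\[
   T_1=\sum z_i\otimes u_i\otimes u_i,\quad
   T_2=\sum u_i\otimes z_i\otimes u_i,\quad
   T_3=\sum u_i\otimes u_i\otimes z_i .
\]
A cube is a simple tensor, so $r(f)\ge9$ follows from the case $s=3$, $G=0$ of the next lemma.

\begin{lemma}
Let $0\le s\le3$ and $G\in U^{\otimes3}$.
If $G+T_1+\dots+T_s$ is a sum of $r$ simple tensors, then $r\ge3s$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial.
Let $a_1,\dots,a_r\in V$ be the $s$-th factors of the simple tensors.
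If $\beta\in U^\perp$ vanishes on all the $a_j$,
then contracting the $s$-th factor with $\beta$ gives $\sum\beta(z_i)\,u_i\otimes u_i=0$, whence $\beta=0$.
So the $a_j$ span $V/U$, and three of them span a complement of $U$.
Apply the projection $V\to U$ along this complement to the $s$-th factor.
This kills three of the simple tensors, fixes $G,T_1,\dots,T_{s-1}$, and sends $T_s$ into $U^{\otimes3}$.
By induction, $r-3\ge3(s-1)$.
\end{proof}

Both parts of Theorem~\ref{thm_main} are now proved.

\begin{rem}
The argument of Section~\ref{sect_tame} also shows that, for any $V$,
the cubics \eqref{equ_wild} are the only wild ones of border rank at most $5$.
Indeed, for a wild $f$ with $\br(f)\le 5$, Section~\ref{sect_four} yields $\br(f)=5$ and subspaces $U,W$ satisfying \eqref{equ_shape}.
The first two cases in the proof of Lemma~\ref{lem_two_lines} do not use $\dim V\le4$, so $U=W$ and $f\in V\cdot S^2U$.
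Thus $f$ has the form \eqref{equ_wild} for a basis $x_0,x_1$ of $U$ and some $y_i\in V$.
These five vectors are independent, for otherwise Lemma~\ref{lem_two_lines} would apply to their span.
For complex cubics depending essentially on five variables, this uniqueness is due to Ma\'ndziuk \cite[Section~3.4]{Man20}.
\end{rem}

\end{document}
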